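\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{bm}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\mx}{\mathfrak{m}_x}
\newcommand{\my}{\mathfrak{m}_y}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\dd}{\bm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}

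\begin{document}

\title{The exact Macaulay bound for bihomogeneous polynomial systems with a zero-dimensional projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider bihomogeneous systems on $\PP^n\times\PP^m$ whose solutions project to finitely many points of $\PP^n$. Bender, Bus\'e, Checa and Tsigaridas recover these points from multiplication maps built at an admissible bidegree, and they left open whether the multihomogeneous Macaulay bound is admissible when the fibers have positive dimension. We prove that it is, up to a necessary shift by one in a degenerate case. More precisely, for an arbitrary list of bidegrees of the equations, we determine exactly which bidegrees above them are admissible for all such systems. For ideals generated in bidegrees at most $(A,B)$, the answer is the union of the two quadrants with corners $((n+1)A-n,\,(n+m+1)B-m)$ and $((n+m+1)A-n,\,(m+1)B-m)$. As a consequence, the multiplication maps and a Gr\"obner basis describing the projection can be computed at a cost that is linear in the number of equations and polynomial in the bihomogeneous B\'ezout number. Finally, we show that recovering the scheme structure of the projection in this way can require a doubly exponential bidegree.
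\end{abstract}

\section{Introduction}

Linear algebra solves a polynomial system once the equations have been multiplied up to a large enough degree, and this degree governs the cost. For homogeneous systems with finitely many solutions, the worst case is given by the Macaulay bound \cite{Lazard}. We determine the worst case for bihomogeneous systems that may have infinitely many solutions, but whose solutions take only finitely many values in the first group of variables. We begin with a family of examples from linear algebra.

\paragraph{Rectangular eigenvalue problems}
Given matrices $\Theta_0,\dots,\Theta_n$ of size $l\times(m+1)$, consider the $l$ bilinear equations
\begin{equation}\label{eq:mep}
(x_0\Theta_0+\dots+x_n\Theta_n)\cdot\y^{\top}=0,\qquad (\x,\y)\in\PP^n\times\PP^m .
\end{equation}
The eigenvalues are the points $\x$ at which a solution exists; see for instance \cite{VD}. Assume that there are finitely many. The eigenspaces can have any dimension, so \eqref{eq:mep} need not be zero-dimensional. The method of \cite{BBCT} nevertheless finds the eigenvalues, from the Macaulay matrices of \eqref{eq:mep} at an \emph{admissible} bidegree.

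The admissible bidegree guaranteed in \cite{BBCT} is $\big(l\binom{l-1}{m}-n,\ l-m\big)$, while the Macaulay bound would be $(l-n,\,l-m)$. We will see that $(1,n+1)$ and $(m+1,1)$ are always admissible, however large $l$ is. For $l>n+m$, these are the only minimal bidegrees with this property.

\paragraph{Problem statement}
Let $R=k[x_0,\dots,x_n,y_0,\dots,y_m]$ with its standard bigrading, and let $\pi:\PP^n\times\PP^m\to\PP^n$ be the first projection. A \emph{type} is a list $\dd=((a_1,b_1),\dots,(a_l,b_l))$ of elements of $\NN^2\setminus\{(0,0)\}$. A \emph{system of type $\dd$} is a list of polynomials $f_i\in R_{a_i,b_i}$, some of which may be zero. We identify it with the ideal $I=\langle f_1,\dots,f_l\rangle$, and we say that it has \emph{finite projection} if $\pi(V(I))$ is finite, possibly empty.

Following \cite[Def.~2.1]{BBCT}, a bidegree $(a,b)$ is \emph{admissible} for $I$ if $I$ is generated in bidegrees $\leq(a,b)$ and there is $h\in R_{1,0}$ such that
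\[
\HF_{R/I}(a,b)=\HF_{R/I}(a+1,b)\qquad\text{and}\qquad \HF_{R/(I,h)}(a,b)=0 .
\]
We address the following question: which bidegrees are admissible for \emph{every} system of type $\dd$ with finite projection?

\paragraph{Context and contributions}
The multihomogeneous Macaulay bound is the bidegree $(\sum_i a_i-n,\ \sum_i b_i-m)$. It was obtained for square zero-dimensional systems by Bender, Faug\`ere and Tsigaridas \cite{BFT}, and Bender and Telen treat zero-dimensional complete intersections in toric varieties \cite{BT}. Bus\'e, Chardin and Nemati \cite{BCN} study zero-dimensional systems of $n+m+1$ forms of positive bidegrees, and control their Hilbert functions through regions defined by partial sums of the bidegrees. These results require $V(I)$ to be finite.

The closest work is that of Bender, Bus\'e, Checa and Tsigaridas \cite{BBCT}. They prove the Macaulay bound for finite $V(I)$ and leave the case of positive-dimensional fibers open. For that case, they show that $(a,b)$ is admissible when
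\begin{equation}\label{eq:old}
b\geq\sum_i b_i-m\qquad\text{and}\qquad a\geq\sum_i a_i\binom{b-b_i+m}{m}-n
\end{equation}
\cite[Thm.~4.2]{BBCT}. For equations of bidegrees at most $(A,B)$, they deduce that the projection can be computed in $O(l^{4(n+m+nm)}A^{4n}B^{4(m+nm)})$ arithmetic operations \cite[Thm.~4.5]{BBCT}. We know of no later improvement of \eqref{eq:old}.

Our main result, Theorem~\ref{thm:main}, answers the question above by a list of necessary and sufficient inequalities. It makes no assumption on the fibers, the number of equations or the characteristic, and it allows equations that involve only one group of variables. It has the following consequences.
\begin{itemize}
\item The Macaulay bound holds for fibers of any dimension (Corollary~\ref{cor:macaulay}). Only the $n+1$ largest $a_i$ and the $n+m+1$ largest $b_i$ are needed.
\item For ideals generated in bidegrees at most $(A,B)$, the bidegrees that are always admissible form a union of two explicit quadrants (Corollary~\ref{cor:uniform}).
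\item The projection can be computed in $l\cdot2^{O(n+m)}A^{3n}B^{3m}$ arithmetic operations, and also in $l\cdot D^{O(1)}$, where $D=\binom{n+m}{n}A^nB^m$ is the B\'ezout number (Theorem~\ref{thm:complexity}).
\end{itemize}
The last item concerns the deterministic method of multiplication maps. Probabilistic methods of a different nature, with a cost polynomial in B\'ezout-type numbers, are known \cite{Lecerf}. We also show that no comparable bound exists for the multiplicities of the projection (Theorem~\ref{thm:doubly}).

The upper bounds use an idea of Gruson, Lazarsfeld and Peskine \cite{GLP}: a complex that is exact outside a small set bounds regularity as well as a resolution does. The proof of \eqref{eq:old} applies this idea to a generalized Koszul complex. We apply it instead to a direct image of the Koszul complex of the equations, in the style of Weyman \cite{Weyman}. That complex is exact away from $\pi(V(I))$, whatever the fibers are. The matching lower bounds come from products of powers of linear forms.

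\paragraph{Organization of the paper}
In Section~\ref{sec:admissible}, we express admissibility in terms of regularity, state the main theorem and derive its corollaries. Sections~\ref{sec:upper} and~\ref{sec:lower} prove that its conditions are sufficient and necessary, respectively. Section~\ref{sec:complexity} contains the complexity estimates. In Section~\ref{sec:elimination}, we turn to the elimination ideal.

\paragraph{Notation}
The field $k$ is infinite, $n,m\geq1$, and points have coordinates in $\bar k$. We write $R_X=k[\x]$ and $R_Y=k[\y]$, with irrelevant ideals $\mx$ and $\my$. Bidegrees lie in $\NN^2$ and are compared componentwise. For $S\subseteq[l]:=\{1,\dots,l\}$, we set $a_S=\sum_{i\in S}a_i$ and $b_S=\sum_{i\in S}b_i$.

For $b\geq0$, let $M_b=\bigoplus_a(R/I)_{a,b}$, a graded $R_X$-module generated in degree $0$. As in \cite{BBCT}, we set $J_b=\Ann_{R_X}(M_b)$ and $\pi_b(V(I))=V(J_b)\subseteq\PP^n$. This set always contains $\pi(V(I))$. The dimension of a module is its Krull dimension, and $\reg M=\sup\{\nu+i: H^i_{\mx}(M)_\nu\neq0\}$ is its Castelnuovo-Mumford regularity.

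\section{Admissible bidegrees}\label{sec:admissible}

We first separate the requirement on the generators of $I$ from the rest of the definition of admissibility.

\begin{definition}
A bidegree $(a,b)$ is \emph{regular} for $I$ if $\dim M_b\leq1$ and $\reg M_b<a$.
\end{definition}

The next lemma is essentially \cite[Rem.~2.5]{BBCT}.

\begin{lemma}\label{lem:regular}
Let $I$ be a bihomogeneous ideal.
\begin{itemize}
\item[i)] Let $(a,b)$ be regular and let $h\in R_{1,0}$ have no zero on $\pi_b(V(I))$. Then $(R/(I,h))_{a,b}=0$, and multiplication by $h$ is a bijection $(R/I)_{a,b}\to(R/I)_{a+1,b}$.
\item[ii)] A bidegree $(a,b)$ is admissible if and only if it is regular and $I$ is generated in bidegrees $\leq(a,b)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $M=M_b$ and $M'=M/H^0_{\mx}(M)$. Suppose that $\dim M\leq1$ and that $h$ has no zero on $\pi_b(V(I))$. Then $h$ is a non-zero divisor on $M'$, and there is an exact sequence
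\[
0\to M'/hM'\to H^1_{\mx}(M)(-1)\xrightarrow{\ h\ }H^1_{\mx}(M)\to0 .
\]
Since $H^1_{\mx}(M)$ vanishes in large degrees, we get
\begin{equation}\label{eq:H1}
(M'/hM')_{\geq a}=0\iff H^1_{\mx}(M)_{\geq a-1}=0 .
\end{equation}
If $(a,b)$ is regular, then $M$ and $M'$ agree in degrees $\geq a$, and i) follows from \eqref{eq:H1}. A suitable $h$ exists because $k$ is infinite, so we also get the ``if'' part of ii).

Conversely, let $(a,b)$ be admissible with linear form $h$. By \cite[Thm.~2.3]{BBCT}, every $(a',b)$ with $a'\geq a$ is admissible with the same form. Hence $(M/hM)_{\geq a}=0$, and $h:M_\nu\to M_{\nu+1}$ is bijective for $\nu\geq a$. The first property shows that $\dim M\leq1$ and that $h$ has no zero on $\pi_b(V(I))$. The second gives $H^0_{\mx}(M)_{\geq a}=0$. We conclude by \eqref{eq:H1}.
\end{proof}

To state the main theorem, we sort the equations by the variables that they involve:
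\[
X=\{i: b_i=0\},\qquad Y=\{i: a_i=0\},\qquad P=\{i: a_i,b_i\geq1\}.
\]

\begin{definition}
We attach to the type $\dd$ three families of subsets of $[l]$.
\begin{itemize}
\item $\cY$ consists of the sets $S\subseteq Y\cup P$ with $|S|=m+1$ such that $S\subseteq Y$ or $|S\cup X\cup P|\geq n+m$.
\item $\cX$ consists of the sets $S\subseteq X\cup P$ with $|S|\in\{n,n+1\}$ such that $|S\cap X|\geq n$ or $|S\cup Y\cup P|\geq n+m$.
\item $\cT$ consists of the sets $T$ with $|T|\in\{n+m,n+m+1\}$ such that $|T\setminus X|\geq m+1$ and $|T\cap Y|\leq m$.
\end{itemize}
\end{definition}

If $P=[l]$ and $l\geq n+m$, the families consist of all the subsets of the indicated sizes.

\begin{theorem}\label{thm:main}
A bidegree $(a,b)$ is regular for every system of type $\dd$ with finite projection if and only if the following three conditions hold.
\begin{itemize}
\item[(C1)] $b\geq b_S-m$ for every $S\in\cY$.
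\item[(C2)] $a>a_S-|S|$ for every $S\in\cX$ such that $|S|=n$ or $b_S\leq b$.
\item[(C3)] $a>a_T-|T|+m$ or $b\geq b_T-m$, for every $T\in\cT$.
\end{itemize}
In particular, if $(a,b)\geq(a_i,b_i)$ for all $i$, then $(a,b)$ is admissible for every such system if and only if (C1), (C2) and (C3) hold. Moreover, (C1) alone implies that $\pi_b(V(I))=\pi(V(I))$ for every such system.
\end{theorem}

The assertion on admissibility follows from the first one by Lemma~\ref{lem:regular}. We prove the rest in Sections~\ref{sec:upper} and~\ref{sec:lower}. Before that, we draw the consequences, starting with the question of \cite{BBCT}.

\begin{corollary}[Macaulay bound]\label{cor:macaulay}
Let $I$ be a system of type $\dd$ with finite projection, and let $(a,b)\geq(a_i,b_i)$ for all $i$. Set $\varepsilon=1$ if exactly $n$ of the $a_i$ are positive, and $\varepsilon=0$ otherwise. If
\[
a\geq\sum_i a_i-n+\varepsilon\qquad\text{and}\qquad b\geq\sum_i b_i-m,
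\]
then $(a,b)$ is admissible and $\pi_b(V(I))=\pi(V(I))$. The same holds if the first sum runs only over the $n+1$ largest $a_i$ and the second only over the $n+m+1$ largest $b_i$.
\end{corollary}

\begin{proof}
It is enough to prove the last assertion. The bound on $b$ gives (C1) and (C3). The bound on $a$ gives (C2) for the sets of size $n+1$. Let $S\in\cX$ have size $n$. Either there is an index outside $S$ with $a_i\geq1$, or $\varepsilon=1$. In both cases $a\geq a_S-n+1$.
\end{proof}

\begin{remark}
The term $\varepsilon$ cannot be dropped, even when $V(I)$ is finite, so it should also be added in \cite[Thm.~4.1]{BBCT}. For $I=\langle x_1^2,x_2^2,y_1\rangle$ on $\PP^2\times\PP^1$, the bound without $\varepsilon$ is $(2,0)$. However, $(R/(I,h))_{2,1}\neq0$ for every $h\in R_{1,0}$.
\end{remark}

For overdetermined systems of positive bidegrees, the conditions become symmetric in $\x$ and $\y$.

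\begin{corollary}\label{cor:positive}
Assume that $a_i,b_i\geq1$ for all $i$ and that $l\geq n+m+1$. Then $(a,b)$ is admissible for every system of type $\dd$ with finite projection if and only if
\[
\begin{array}{ll}
a\geq a_S-n & \text{whenever } |S|=n+1,\\[2pt]
b\geq b_S-m & \text{whenever } |S|=m+1,\\[2pt]
a\geq a_T-n\ \text{ or }\ b\geq b_T-m\quad & \text{whenever } |T|=n+m+1.
\end{array}
\]
\end{corollary}

\begin{proof}
The displayed conditions imply that $(a,b)\geq(a_i,b_i)$ for all $i$. They also imply (C1)--(C3), since a set of size $n$ or $n+m$ can be enlarged by one index. Conversely, admissibility implies (C1)--(C3). It only remains to check the first line when $b_S>b$. Enlarge $S$ to a set $T$ of size $n+m+1$. Then $b_T-m\geq b_S>b$, so (C3) gives $a\geq a_T-n\geq a_S-n$.
\end{proof}

\begin{corollary}\label{cor:uniform}
Let $A,B\geq1$. A bidegree $(a,b)$ is admissible for every ideal with finite projection that is generated in bidegrees $\leq(A,B)$ if and only if
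\begin{align*}
(a,b)&\geq\big((n+1)A-n,\ (n+m+1)B-m\big)\quad\text{or}\\
(a,b)&\geq\big((n+m+1)A-n,\ (m+1)B-m\big).
\end{align*}
In that case $\pi_b(V(I))=\pi(V(I))$.
\end{corollary}

\begin{proof}
In both quadrants we have $(a,b)\geq(A,B)$, and (C1) and (C2) hold for any type bounded by $(A,B)$. The second alternative of (C3) holds in the first quadrant. The first alternative holds in the second quadrant, because $a_T-|T|+m\leq(n+m+1)(A-1)+m$. For the converse, apply Corollary~\ref{cor:positive} to $n+m+1$ copies of $(A,B)$.
\end{proof}

Taking $A=B=1$ gives the bidegrees announced for \eqref{eq:mep}.

\begin{example}
The running example of \cite{BBCT} has $n=m=2$ and type
\[
(1,0),\ (2,0),\ (0,2),\ (0,2),\ (1,1),\ (1,1),\ (1,2).
\]
The bound \eqref{eq:old} is $(83,6)$, and the Macaulay bound is $(4,6)$. Here (C1) reads $b\geq4$ and (C2) reads $a\geq2$. A set $T\in\cT$ with $b_T\geq7$ contains both copies of $(0,2)$, so $a_T<|T|$ and (C3) adds nothing. Hence the bidegrees admissible for every system of this type with finite projection are exactly those $\geq(2,4)$.
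\end{example}

\begin{example}
The condition $b_S\leq b$ in (C2) matters. For two equations of bidegree $(A,B)$ on $\PP^1\times\PP^1$, the theorem gives $a\geq A$ when $b=2B-1$, and $a\geq2A-1$ when $b\geq2B$. In the first case, $M_b$ is presented by the square Sylvester matrix. Thus the region need not be stable under increasing $b$.
\end{example}

\section{Upper bounds}\label{sec:upper}

In this section, we prove the following half of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:upper}
Let $I$ be a system of type $\dd$ with finite projection. If (C1) holds, then $\pi_b(V(I))=\pi(V(I))$. If (C2) and (C3) hold as well, then $(a,b)$ is regular for $I$.
\end{proposition}

We need two known lemmas. The first is the argument of \cite{GLP}, in a form that is a special case of \cite[Lemma~2.2]{CFN}.

\begin{lemma}\label{lem:glp}
Let $0\leq u\leq n$, and let $C$ be the quotient of $R_X$ by a regular sequence of $n-u$ forms whose degrees add up to $\sigma$. Let $W$ be a bounded complex of finite graded free $C$-modules, with $W_j=0$ for $j<0$, whose homology has dimension at most $1$. Assume that
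\begin{equation}\label{eq:glp}
a>\sigma+e-n-(j-u)\qquad\text{for } j\in\{u,u+1\}\text{ and every summand } C(-e)\text{ of } W_j .
\end{equation}
Then $\reg H_0(W)<a$.
\end{lemma}

\begin{proof}
The only non-zero local cohomology module of $C$ is $H^{u+1}_{\mx}(C)$, and it vanishes in degrees $>\sigma-n-1$. Consider the two spectral sequences of the \v{C}ech bicomplex of $W$. One has second page $H^i_{\mx}(H_j(W))$, which is zero for $i>1$, so it degenerates there. The other has first page $H^i_{\mx}(W_j)$, which is zero for $i\neq u+1$. Therefore $H^i_{\mx}(H_0(W))$ is a subquotient of $H^{u+1}_{\mx}(W_{u+1-i})$ for $i=0,1$. By \eqref{eq:glp}, the latter vanishes in degrees $\geq a-i$.
\end{proof}

\begin{lemma}\label{lem:regseq}
Let $g_1,\dots,g_s$ be forms of degrees $d_1\geq\dots\geq d_s\geq1$ in a polynomial ring over $k$, generating an ideal of height at least $c$. We can replace $g_1,\dots,g_c$ by a regular sequence of forms of the same degrees without changing the ideal.
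\end{lemma}

\begin{proof}
The ideal $\mathfrak b_i=\langle g_i,\dots,g_s\rangle$ has height at least $c-i+1$. We argue by descending induction on $i\leq c$, assuming that $g_{i+1},\dots,g_c$ is already a regular sequence. Its associated primes have height $c-i$, so none of them contains $\mathfrak b_i$ or the irrelevant ideal. Hence none of them contains the degree $d_i$ part of $\mathfrak b_i$. A general combination $\gamma g_i+\sum_{j>i}r_jg_j$ of degree $d_i$ avoids them all and has $\gamma\neq0$. We replace $g_i$ by it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $I_X\subseteq R_X$ and $I_Y\subseteq R_Y$ be generated by the $f_i$ with $i\in X$ and $i\in Y$, respectively. With the convention $\dim\emptyset=-1$, set
\[
u=\max(0,\dim V(I_X)),\qquad v=\dim V(I_Y),\qquad p=|P| .
\]
By Lemma~\ref{lem:regseq}, we may assume that there are $F\subseteq X$ and $G\subseteq Y$, with $|F|=n-u$ and $|G|=m-v$, such that $(f_i)_{i\in F}$ and $(f_i)_{i\in G}$ are regular sequences. Let $C$ and $C'$ be the corresponding quotients of $R_X$ and $R_Y$.

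If $v=-1$, then $G\in\cY$ and (C1) gives $C'_b=0$. Thus $M_b=0$ and there is nothing more to prove. From now on $v\geq0$.

Let $L=[l]\setminus(F\cup G)$, which contains $P$. Let $K$ be the Koszul complex of $(f_i)_{i\in L}$ over $C\otimes_kC'$, and let $K^b$ be its part of degree $b$ in $\y$. This is a complex of finite graded free $C$-modules, with
\[
K^b_j=\bigoplus_{S\subseteq L,\ |S|=j}C(-a_S)\otimes_kC'_{b-b_S}\qquad\text{and}\qquad H_0(K^b)=M_b .
\]
Assuming only (C1), we first construct a complex $W$ as in Lemma~\ref{lem:glp} with $H_0(W)=M_b$, and prove the assertion on $\pi_b(V(I))$. Then we check \eqref{eq:glp}.

\medskip\noindent\emph{Step 1: the complex when $p\leq v$.}
For $\xi\in V(I_X)$, the $p$ forms $f_i(\xi,\y)$ with $i\in P$ have a common zero on $V(I_Y)$. Hence $\pi(V(I))=V(I_X)$ and $u=0$. Since $I_X\subseteq J_b$, we get $\pi_b(V(I))=\pi(V(I))$. As $\dim C=1$, we can take $W=K^b$.

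\medskip\noindent\emph{Step 2: the complex when $p\geq v+1$.}
We first show that $p\geq u+v$. This is clear if $u=0$. If $u\geq1$, take a hyperplane $\Lambda\subset\PP^n$ that misses $\pi(V(I))$. The variety $(V(I_X)\cap\Lambda)\times V(I_Y)$ has dimension at least $u+v-1$. The $f_i$ with $i\in P$ are sections of ample line bundles and have no common zero on it. So $p\geq u+v$, that is,
\begin{equation}\label{eq:count}
|F\cup G\cup P|\geq n+m .
\end{equation}
Next, we claim that
\begin{equation}\label{eq:claimb}
b\geq b_G+b_S-m\qquad\text{for all } S\subseteq L\text{ with } |S\setminus X|\leq v+1 .
\end{equation}
Indeed, as $p\geq v+1$, we can enlarge $S\setminus X$ by elements of $P$ to a set $S'$ of size $v+1$. By \eqref{eq:count}, we have $G\cup S'\in\cY$, and (C1) applies.

Let $\theta_0,\dots,\theta_v$ be a homogeneous system of parameters of $C'$, and let
\[
\check C^{\bullet}:\quad C'\to\bigoplus_iC'_{\theta_i}\to\dots\to C'_{\theta_0\cdots\theta_v}
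\]
be its \v{C}ech complex, in cohomological degrees $0,\dots,v+1$. Its only cohomology is $H=H^{v+1}_{\my}(C')$. This module is finite-dimensional in each degree, and it vanishes in degrees $\geq b_G-m$. Let $\mathcal D$ be the part of degree $b$ in $\y$ of the total complex of $K\otimes_{C'}\check C^\bullet$, where $K_j\otimes\check C^q$ has homological degree $j-q$. The projections of $\check C^\bullet$ onto $\check C^0=C'$ and onto $H$ induce maps of complexes of graded $C$-modules
\[
K^b\xleftarrow{\ \phi\ }\mathcal D\xrightarrow{\ \psi\ }E,\qquad\text{where}\quad E_j=\bigoplus_{T\subseteq L,\ |T|=j+v+1}C(-a_T)\otimes_kH_{b-b_T}.
\]
The map $\psi$ is a quasi-isomorphism, because the $K_j$ are free over $C'$. Since $E$ is a bounded complex of graded free modules, there is a quasi-isomorphism $\psi':E\to\mathcal D$ of degree zero with $\psi\psi'$ homotopic to the identity. We define $W$ as the mapping cone of $\phi\psi':E\to K^b$, so that
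\[
W_j=K^b_j\oplus E_{j-1}.
\]
By \eqref{eq:claimb}, we have $E_j=0$ for $j\leq0$. Hence $W_j=K^b_j$ for $j\leq1$, and $H_0(W)=M_b$.

Let $g\in R_X$ be a form of positive degree that vanishes on $\pi(V(I))$. By the Nullstellensatz, each $g\theta_i$ is nilpotent modulo $I$. So the $f_j$ with $j\in L$ generate the unit ideal once $g\theta_i$ is inverted. It follows that, for $q\geq1$, the complex $K\otimes\check C^q$ becomes exact after inverting $g$. Thus $\phi$ becomes a quasi-isomorphism and $W$ becomes exact. This shows that all the homology of $W$ is supported on the affine cone over $\pi(V(I))$. In particular, it has dimension at most $1$, and $\pi_b(V(I))=\pi(V(I))$.

\medskip\noindent\emph{Step 3: the degrees of the summands.}
Assume now (C2) and (C3). We check \eqref{eq:glp}, where $\sigma=a_F$.

If $S\subseteq L\setminus Y$ has size $u$ or $u+1$, then $F\cup S\in\cX$. In Step~1 this is because $|F|=n$, and in Step~2 it follows from \eqref{eq:count}. Moreover, $p\geq u$ in both steps, so a subset of $L\setminus Y$ of size at most $u$ can be enlarged by elements of $P$ to one of size $u$. Therefore (C2) gives
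\begin{equation}\label{eq:claima}
a>a_F+a_S-n\qquad\text{for all } S\subseteq L\text{ with } |S\setminus Y|\leq u .
\end{equation}

Let $j\in\{u,u+1\}$. A summand $C(-a_S)$ of $K^b_j$ has $|S|=j$ and $b_S\leq b$. If $j=u$, or if $S$ meets $Y$, then \eqref{eq:claima} implies \eqref{eq:glp}. Otherwise $F\cup S\in\cX$ has size $n+1$ and $b_{F\cup S}=b_S\leq b$. Then (C2) gives $a>a_F+a_S-n-1$, which is \eqref{eq:glp}.

It remains to treat, in the situation of Step~2, a summand $C(-a_T)$ of $E_{j-1}$. It has $|T|=j+v$ and $b<b_G+b_T-m$. Set $T'=F\cup G\cup T$. Then $|T'|=n+m+j-u$ and $b<b_{T'}-m$, and \eqref{eq:glp} reads
\[
a>a_{T'}-|T'|+m .
\]
By \eqref{eq:claimb}, we have $|T\setminus X|>v+1$, so $|T'\setminus X|>m+1$. If $|T'\cap Y|\leq m$, then $T'\in\cT$ and the inequality is given by (C3). Otherwise $|T\cap Y|\geq v+1$, so $|T\setminus Y|\leq u$ and the inequality follows from \eqref{eq:claima}.

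Lemma~\ref{lem:glp} now gives $\reg M_b<a$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

To complete the proof of Theorem~\ref{thm:main}, we show that each of its inequalities is forced by an explicit system. Choose linear forms $\lambda_1,\dots,\lambda_l\in R_X$ and $\mu_1,\dots,\mu_l\in R_Y$ in general position. That is, any set of at most $n+1$ of the $\lambda_i$, or of at most $m+1$ of the $\mu_i$, is linearly independent. For $T\subseteq[l]$, let
\[
\fa_T=\langle\lambda_i^{a_i}\mu_i^{b_i}: i\in T\rangle .
\]
This is a system of type $\dd$, with $f_i=0$ for $i\notin T$.

\begin{proposition}\label{prop:lower}
If $(a,b)$ is regular for every $\fa_T$ with finite projection, then (C1), (C2) and (C3) hold.
\end{proposition}

The proof uses two lemmas.

\begin{lemma}\label{lem:finite}
The system $\fa_T$ has finite projection if $|T\cap X|\geq n$ or $|T|\geq n+m$. It has no solution if $|T\cap Y|\geq m+1$ or $|T|\geq n+m+1$.
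\end{lemma}

\begin{proof}
At a solution $(\xi,\eta)$, each $i\in T$ satisfies either $a_i>0$ and $\lambda_i(\xi)=0$, or $b_i>0$ and $\mu_i(\eta)=0$. The first alternative holds for at most $n$ indices, and the second for at most $m$. If the first holds for $n$ indices, then these determine $\xi$. All the assertions follow.
\end{proof}

The second lemma is a non-vanishing at the critical degree. For positive bidegrees it is known from the theory of toric residues \cite{CCD}; see also \cite{BCN}. We give a proof that allows zero entries.

\begin{lemma}\label{lem:critical}
Let $g_0,\dots,g_{n+m}$ be forms of non-zero bidegrees with no common zero on $\PP^n\times\PP^m$. Assume that at most $n$ of them have degree zero in $\y$, and at most $m$ of them have degree zero in $\x$. Then $R/\langle g_0,\dots,g_{n+m}\rangle$ is non-zero in every bidegree $(a,b)\leq\rho$, where $\rho=\sum_i\deg g_i-(n+1,m+1)$.
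\end{lemma}

\begin{proof}
It suffices to treat the bidegree $\rho$. Let $\mathcal K_\bullet$ be the Koszul complex of sheaves of the $g_i$, twisted so that $\mathcal K_0=\mathcal O(\rho)$. It is exact. The term $\mathcal K_j$ is the direct sum of the line bundles $\omega(\sum_{i\in U}\deg g_i)$ with $|U|=n+m+1-j$, where $\omega=\mathcal O(-n-1,-m-1)$.

We claim that $H^j(\mathcal K_j)=0$ for $1\leq j\leq n+m$. Here $U$ is non-empty, and we apply the K\"unneth formula. If both entries of $\sum_{i\in U}\deg g_i$ are positive, the line bundle has no higher cohomology. If the second entry is zero, only $H^m$ can be non-zero, while $|U|\leq n$ gives $j>m$. The case of the first entry is symmetric.

Let $\mathcal Z_j$ be the image of $\mathcal K_{j+1}\to\mathcal K_j$, so that $\mathcal Z_0=\mathcal K_0$ and $\mathcal Z_{n+m}\cong\omega$. By the claim, the sequences $0\to\mathcal Z_j\to\mathcal K_j\to\mathcal Z_{j-1}\to0$ give surjections
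\[
R_\rho=H^0(\mathcal Z_0)\twoheadrightarrow H^1(\mathcal Z_1)\twoheadrightarrow\dots\twoheadrightarrow H^{n+m}(\omega)\neq0 .
\]
The first one kills the image of $H^0(\mathcal K_1)$, which is $\langle g_0,\dots,g_{n+m}\rangle_\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
In each part, $M_b$ refers to the system $\fa_T$ chosen there.

\medskip\noindent\emph{Condition (C1).}
Let $S\in\cY$. If $S\subseteq Y$, let $U=\emptyset$. Otherwise, the definition of $\cY$ allows us to choose $U\subseteq(X\cup P)\setminus S$ with $|U|=n-1$. Set $T=S\cup U$. By Lemma~\ref{lem:finite}, $\fa_T$ has finite projection. It is contained in $\langle\lambda_i:i\in U\rangle+\langle\mu_i^{b_i}:i\in S\rangle$, so $M_b$ surjects onto
\[
R_X/\langle\lambda_i:i\in U\rangle\ \otimes_k\ \big(R_Y/\langle\mu_i^{b_i}:i\in S\rangle\big)_b .
\]
The first factor has dimension at least $2$. The second is non-zero if $b<b_S-m$. Since $\dim M_b\leq1$, we must have $b\geq b_S-m$.

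\medskip\noindent\emph{Condition (C2).}
Let $S\in\cX$. If $|S\cap X|\geq n$, let $U=\emptyset$. Otherwise, choose $U\subseteq(Y\cup P)\setminus S$ with $|U|=n+m-|S|$. Set $T=S\cup U$. Again $\fa_T$ has finite projection. As $|U|\leq m$, there is $\eta\in k^{m+1}$ with $\mu_i(\eta)=0$ for $i\in U$ and $\mu_i(\eta)\neq0$ for $i\in S$. Evaluation at $\y=\eta$ gives a surjection
\[
M_b\twoheadrightarrow Q:=R_X/\langle\lambda_i^{a_i}:i\in S\rangle .
\]

Suppose that $|S|=n$, and let $h$ be a linear form with no zero on $\pi_b(V(\fa_T))$. Then $Q/hQ$ is an Artinian complete intersection with socle degree $a_S-n$. By Lemma~\ref{lem:regular}, it vanishes in degree $a$. Hence $a>a_S-n$.

Suppose that $|S|=n+1$ and $b_S\leq b$. Take a linear form $\mu\in R_Y$ with $\mu(\eta)\neq0$, and set
\[
\Delta=\mu^{\,b-b_S}\prod_{i\in S}\lambda_i^{a_i-1}\mu_i^{b_i}\ \in R_{a_S-n-1,\,b}.
\]
We have $\lambda_i\Delta\in\fa_T$ for all $i\in S$, and these $\lambda_i$ generate $\mx$. The image of $\Delta$ in $Q$ is a non-zero multiple of $\prod_{i\in S}\lambda_i^{a_i-1}$, so it is not zero. Thus $H^0_{\mx}(M_b)$ is non-zero in degree $a_S-n-1$, and $a>a_S-n-1$.

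\medskip\noindent\emph{Condition (C3).}
Let $T\in\cT$, and suppose that $a\leq a_T-|T|+m$ and $b\leq b_T-m-1$. By Lemma~\ref{lem:finite}, $\fa_T$ has finite projection.

If $|T|=n+m$, let $h$ be a linear form with no zero on $\pi_b(V(\fa_T))$. The generators of $\fa_T$ together with $h$ satisfy the hypotheses of Lemma~\ref{lem:critical}, with $\rho=(a_T-n,\,b_T-m-1)$. So $(R/(\fa_T,h))_{a,b}\neq0$, which contradicts Lemma~\ref{lem:regular}.

If $|T|=n+m+1$, then $V(\fa_T)=\emptyset$. We have already proved (C1), so $\pi_b(V(\fa_T))=\emptyset$ by Proposition~\ref{prop:upper}. Thus $M_b$ has finite length, and $\reg M_b<a$ means that $(R/\fa_T)_{a,b}=0$. This contradicts Lemma~\ref{lem:critical}, applied with $\rho=(a_T-n-1,\,b_T-m-1)$.
\end{proof}

Together, Propositions~\ref{prop:upper} and~\ref{prop:lower} prove Theorem~\ref{thm:main}.

\section{Complexity bounds}\label{sec:complexity}

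We now run the method of \cite[\S3]{BBCT} at the first corner of Corollary~\ref{cor:uniform}. Given $A,B\geq1$, we set
\[
(a,b)=\big((n+1)A-n,\ (n+m+1)B-m\big),\qquad D=\binom{n+m}{n}A^nB^m .
\]
We also write $N_b=\dim_k(R_Y)_b$ and $N=\dim_kR_{a+1,b}$, so that
\[
N_b=\binom{(n+m+1)B}{m},\qquad N=\binom{(n+1)A+1}{n}N_b .
\]

\begin{theorem}\label{thm:complexity}
Let $I=\langle f_1,\dots,f_l\rangle$ have generators of bidegrees $\leq(A,B)$ and finite projection. Assume that $x_0$ has no zero on $\pi(V(I))$, and set $z_i=x_i/x_0$. For any monomial order on $k[z_1,\dots,z_n]$, we can compute:
\begin{itemize}
\item[i)] the multiplication matrices of $z_1,\dots,z_n$ on $(R/I)_{a,b}$, in $O((l+n)N^3)$ arithmetic operations;
\item[ii)] a Gr\"obner basis of an ideal whose zero set is exactly $\pi(V(I))$, in $O((l+nm^3)N^3)$ operations;
\item[iii)] a Gr\"obner basis of the dehomogenization of $J_b$, in $O((l+nN_b^3)N^3)$ operations.
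\end{itemize}
Moreover, $N\leq\mathrm e^{n+m+1}D$ and $N=D^{O(1)}$. In particular, all three costs are $l\cdot D^{O(1)}$, and the first two are $l\cdot2^{O(n+m)}A^{3n}B^{3m}$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:uniform} and Lemma~\ref{lem:regular}, we have $\pi_b(V(I))=\pi(V(I))$, and $x_0:(R/I)_{a',b}\to(R/I)_{a'+1,b}$ is bijective for all $a'\geq a$. So division by $x_0^a$ identifies $\mathcal E=(R/I)_{a,b}$ with the degree zero part of $(M_b)_{x_0}$. Under this identification, $z_i$ acts as multiplication by $x_i$ followed by the inverse of multiplication by $x_0$. The Macaulay matrices in bidegrees $(a,b)$ and $(a+1,b)$ have size at most $lN\times N$. Their echelon forms, one inversion and $n$ matrix products give i).

For $w\in\mathcal E^s$, the FGLM algorithm \cite{FGLM}, started at $w$, computes a Gr\"obner basis of the annihilator of $w$ in $k[z_1,\dots,z_n]$. It examines at most $nsN+1$ monomials, each at a cost of $O(s^2N^2)$. For iii), let $w$ be the list of the classes of the $N_b$ monomials $x_0^a\y^\beta$ with $|\beta|=b$. These generate $\mathcal E$, so the annihilator of $w$ is the dehomogenization of $J_b$.

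For ii), take $w=(x_0^ay_0^b,\dots,x_0^ay_m^b)$. Its annihilator $J$ contains the previous one, so $V(J)\subseteq\pi(V(I))$. Conversely, let $g\in J$, with homogenization $\tilde g$. Then $x_0^e\,\tilde g\,y_j^b\in I$ for some $e$ and all $j$, so $\tilde g$ vanishes on $\pi(V(I))$.

To bound $N$, we use the inequality $(j+1)^j/j!\leq\mathrm e^j$. It gives
\begin{align*}
\binom{(n+1)A+1}{n}&\leq\frac{(n+2)^n}{n!}A^n\leq\mathrm e^{n+1}A^n,\\
N_b&\leq\frac{(n+m+1)^m}{m!}B^m\leq\frac{(m+1)^m}{m!}\binom{n+m}{m}B^m\leq\mathrm e^m\binom{n+m}{m}B^m .
\end{align*}
Hence $N\leq\mathrm e^{n+m+1}D$. If $A\geq2$, then $\mathrm e^n\leq A^{2n}$, and if $A=1$, the first binomial coefficient is $\binom{n+2}{2}$. If $B\geq2$, then $\mathrm e^m\leq B^{2m}$, and if $B=1$, then $N_b\leq(m+1)\binom{n+m}{m}$. Since $n+m\leq D$, we get $N=D^{O(1)}$ in every case.
\end{proof}

\section{Admissible bidegrees and the elimination ideal}\label{sec:elimination}

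The ideals $J_b$ increase with $b$, and they eventually reach the elimination ideal $(I:\my^\infty)\cap R_X$. By Theorem~\ref{thm:main}, their zero sets stabilize at a value of $b$ that is linear in the $b_i$. We show that the schemes that they define can stabilize much later.

\begin{theorem}\label{thm:doubly}
For every large $r$, there is a bihomogeneous ideal $I\subset\CC[x_0,x_1,y_0,\dots,y_m]$ with $m=O(r)$, generated by $O(r)$ polynomials whose bidegrees are bounded independently of $r$, with the following property. The elimination ideal of $I$ defines a reduced point of $\PP^1$, while $J_b$ defines a double point for all $b\leq2^{2^r}$.
\end{theorem}

We use two classical results. By Mayr and Meyer \cite{MM}, there is a constant $c$ such that, for every $r$, there are polynomials $q,g_1,\dots,g_s\in\CC[y_1,\dots,y_m]$ of degree at most $c$, with $m,s=O(r)$, as follows: $q\in\langle g_1,\dots,g_s\rangle$, and every expression $q=\sum_iu_ig_i$ has $\max_i\deg u_i\geq2^{2^{2r}}$. By Koll\'ar \cite{Kollar}, if polynomials $q_i$ of degree at most $\beta$ in $m\geq2$ variables have no common zero and $\beta\geq3$, then $1=\sum_iu_iq_i$ with $\deg(u_iq_i)\leq\beta^m$.

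\begin{proof}
Homogenize $q,g_1,\dots,g_s$ with respect to $y_0$, keeping their names, and let $\mathfrak q=\langle g_1,\dots,g_s\rangle:q$. This ideal contains a power $y_0^e$, and every such power has $e\geq2^{2^{2r}}-c$.

Let $\beta=2^{2^r}$. If the forms of degree $\beta$ in $\mathfrak q$ had no common zero with $y_0=1$, then Koll\'ar's bound would give $y_0^{\beta^m+\beta}\in\mathfrak q$. This is impossible for large $r$, as $m=O(r)$. So these forms vanish at a point $\eta$ with $\eta_0=1$, and then so do all the forms of degree at most $\beta$ in $\mathfrak q$. In particular, the $g_i$ lie in $\mathfrak p=\langle y_j-\eta_jy_0:1\leq j\leq m\rangle$. So does $q$, since $y_0^eq\in\langle g_1,\dots,g_s\rangle$.

Let $d=\deg q$, and define
\[
I=\langle x_1^2,\ g_1,\dots,g_s,\ x_0q+x_1y_0^d\rangle+x_1\mathfrak p .
\]
The point $([1:0],\eta)$ lies on $V(I)$, and $x_1^2\in I$. Hence $\pi(V(I))=\{[1:0]\}$. Set $x_0=1$ and $x_1=t$. Modulo $t^2$, the elements of $I$ are those of the form
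\[
\Big(\sum_iu_ig_i+uq\Big)+t\,\big(uy_0^d+w'\big),\qquad u_i,u\in\CC[\y],\quad w'\in\mathfrak p ,
\]
where we used that $g_i,q\in\mathfrak p$. The first bracket can be made zero exactly when $u\in\mathfrak q$. Therefore, for $w\in\CC[\y]$,
\[
tw\in I\iff w\in\mathfrak p+y_0^d\,\mathfrak q .
\]
The ideal $\mathfrak p+y_0^d\,\mathfrak q$ contains a power of $y_0$, and hence a power of $\my$. So the dehomogenized elimination ideal is $\langle t\rangle$. On the other hand, the forms of degree $b\leq\beta$ in $\mathfrak p+y_0^d\,\mathfrak q$ vanish at $\eta$, so $ty_0^b\notin I$. For these values of $b$, the dehomogenization of $J_b$ is $\langle t^2\rangle$.
\end{proof}

\begin{remark}
In this example, $H^0_{\my}(R/I)$ is non-zero in every degree $b\leq2^{2^r}$ with respect to $\y$. So its vanishing at the Macaulay bound, which is invoked in the proof of \cite[Prop.~4.4]{BBCT}, can fail when the fibers have positive dimension. The set-theoretic conclusion of that proposition is correct, and it follows from Proposition~\ref{prop:upper}.
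\end{remark}

\end{document}
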